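# The exact resolvent norm of $-d^2/dx^2+i\operatorname{sgn}x$, by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry and Krejčiřík proved two-sided estimates showing that the resolvent of $H=-d^2/dx^2+i\operatorname{sgn}x$ blows up at infinity between the two rays of its spectrum. We replace their proof by a single sum-of-squares identity. The argument uses no resolvent kernel and no asymptotic expansion, and it gives the resolvent norm exactly.

## 1. Introduction

Consider the operator in $L^2(\mathbb R)$
$$
H=-\frac{d^2}{dx^2}+i\operatorname{sgn}x,\qquad \operatorname{Dom}H=W^{2,2}(\mathbb R).
$$
Throughout, $z=\tau+i\delta$ with $\tau,\delta$ real, and $\mathcal S=\{z:\tau\ge0,\ |\delta|<1\}$. The main theorem of Henry and Krejčiřík is the following (we use the numbering of the arXiv version).

**Theorem A** ([HK, Theorem 2.2]). *For every $\varepsilon>0$ there is $r_0>0$ such that, for all $z\in\mathcal S$ with $\tau\ge r_0$,*
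$$
(1-\varepsilon)\frac{\tau}{\sqrt{1-\delta^2}}\le\|(H-z)^{-1}\|\le4(1+\varepsilon)\frac{\tau}{1-|\delta|}.
$$

### Previous work

The proof in [HK] constructs the resolvent kernel by variation of parameters and expands the roots $\sqrt{\pm i-z}$ as $\tau\to\infty$. It then uses the Schur test for the upper bound and a trial function for the lower bound. Krejčiřík and Siegl [KS] constructed pseudomodes for a wide class of potentials. For $H$ and real $z$, these give a lower bound of order $\tau^{1/2}$.

The best previous result known to me is due to Nguyen Duc [N], who treats arbitrary complex steps. For $H$ it reads
$$
\|(H-z)^{-1}\|=\frac{2\tau}{1-\delta^2}\bigl(1+O(\tau^{-1})\bigr),\qquad\tau\to+\infty, \tag{1}
$$
uniformly in $|\delta|<1$. That proof also constructs the kernel, and it extracts the leading behaviour from the kernel's separable terms. The same method is applied to Dirac operators in [BKN].

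### What is new

**Theorem 1.** *Every $z\in\mathcal S$ lies in the resolvent set of $H$, and*
$$
\boxed{\ \|(H-z)^{-1}\|=\frac{\tau+\sqrt{\tau^2+2+2\delta^2}}{1-\delta^2}\ } \tag{2}
$$

**Theorem 1 implies Theorem A, even with $\varepsilon=0$ and $r_0=1$.** Indeed, for $\tau\ge1$ the numerator in (2) lies between $2\tau$ and $2\tau+2\le4\tau$, while
$$1-|\delta|\le1-\delta^2\le\sqrt{1-\delta^2}.$$
It also implies (1), with relative error at most $\tau^{-2}$.

The whole proof is in Section 2. One identity gives the existence of the resolvent, the upper bound and the matching lower bound.

The device is classical. It is modelled on the identity, for real $y$,
$$
\int_0^\infty(y''^2-y'^2+y^2)=\int_0^\infty(y''+y'+y)^2+\bigl(y(0)+y'(0)\bigr)^2
$$
of Hardy, Littlewood and Pólya [HLP, §7.8]. An expansion of $\|(H-z)u\|^2$ by parts also appears in a remark in [N, §2.2], where it is used for $\tau<0$. To my knowledge, identity (5) below and formula (2) are new.

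Sections 3 and 4 are complements and are not needed for Theorem A. Section 3 computes the resolvent norm in the rest of the plane. Section 4 gives short proofs of stronger forms of the two weak-coupling theorems of [HK]. No result from the references is used in any proof.

## 2. Proof of Theorem 1

Let $|\delta|<1$ and write $\theta=\operatorname{sgn}x$. Define $c>0$ by $2c^2=\tau+\sqrt{\tau^2+2+2\delta^2}$, or equivalently by
$$
\tau=c^2-\frac{1+\delta^2}{2c^2}. \tag{3}
$$
Define two constants $s,\kappa$ and two real step functions $b,d$ by
$$
s=\frac{1-\delta^2}{2c^2},\qquad \kappa=\frac\delta c-ic,\qquad b=\frac{\theta-\delta}{c},\qquad d=c^2-\frac{\delta\theta}{c^2}.
$$
The right side of (2) is $1/s$. By (3),
$$d-\tau=\frac{(\theta-\delta)^2}{2c^2},\qquad d+\tau=2c^2-\frac{(\theta+\delta)^2}{2c^2},$$
and therefore
$$
2(d-\tau)=b^2,\qquad d^2-\tau^2=c^2b^2-s^2. \tag{4}
$$

**Lemma.** *For every $u\in W^{2,2}(\mathbb R)$,*
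$$
\|(H-z)u\|^2=s^2\|u\|^2+\|u''+bu'+du\|^2+\frac2c\,|u'(0)-\kappa u(0)|^2. \tag{5}
$$

*Proof.* Write $u'\bar u=X+iY$ with $X,Y$ real, so that $u''\bar u=X'-|u'|^2+iY'$. We have $-(H-z)u=u''+(\tau-icb)u$. Hence, on each half-line,
$$
\begin{aligned}
|(H-z)u|^2&=|u''|^2+(\tau^2+c^2b^2)|u|^2+2\tau(X'-|u'|^2)-2cb\,Y',\\
|u''+bu'+du|^2&=|u''|^2+b^2|u'|^2+d^2|u|^2+2d(X'-|u'|^2)+\bigl(b|u'|^2+bd|u|^2\bigr)'.
\end{aligned}
$$
By (4), the first line minus the second equals $s^2|u|^2-F'$, where
$$
F=b|u'|^2+bd|u|^2+b^2X+2cb\,Y .
$$
The functions $u,u'$ are continuous and vanish at $\pm\infty$. So the integral of $-F'$ over the two half-lines is the jump $F(0+)-F(0-)$. The jumps of $b$, $bd$ and $b^2$ are $2/c$, $2|\kappa|^2/c$ and $-4\delta/c^2$. Thus the jump of $F$ is
$$
\frac2c\Bigl(|u'|^2+|\kappa|^2|u|^2-\frac{2\delta}{c}X+2cY\Bigr)(0)=\frac2c\,|u'(0)-\kappa u(0)|^2 .\qquad\square
$$

*Upper bound.* By (5), $\|(H-z)u\|\ge s\|u\|$. Since $H$ is a bounded perturbation of the self-adjoint operator $-d^2/dx^2$, it is closed, and $(H-z)^*u=\overline{(H-z)\bar u}$ on the same domain. So $H-z$ is injective with closed range, and its adjoint is injective. Hence $H-z$ is invertible and $\|(H-z)^{-1}\|\le1/s$.

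*Equality.* Let $u$ solve
$$
u''+bu'+du=0,\qquad u(0)=1,\quad u'(0)=\kappa .
$$
For $z\in\mathcal S$ we have $d=\tau+b^2/2>0$, and $b$ has the sign of $x$. So both roots of $\lambda^2+b\lambda+d$ have negative real part when $x>0$, and positive real part when $x<0$. Hence $u,u',u''$ decay exponentially in both directions. As $u$ is $C^1$, it belongs to $W^{2,2}(\mathbb R)$. For this $u$ the last two terms of (5) vanish, so $\|(H-z)u\|=s\|u\|$.

This proves Theorem 1, and with it Theorem A. $\blacksquare$

**Remark (origin of the coefficients).** The relations (4) express the factorisation of symbols
$$|\xi^2+i\theta-z|^2-s^2=|-\xi^2+ib\xi+d|^2$$
on each half-line. Such a factorisation exists for every small $s$. Our $s$ is the value at which the quadratic form left over at the origin degenerates to a single square.

## 3. Complement: the rest of the plane

Put
$$
\Sigma=[0,\infty)+\{i,-i\},\qquad \Omega=\bigl\{z:\ |\delta|<1,\ \ 2\sqrt{|\delta|}\,\tau>-(1-|\delta|)^2\bigr\}\supset\mathcal S .
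$$

**Theorem 2.** *The spectrum of $H$ is $\Sigma$. Formula (2) holds for all $z\in\Omega$. For $z\notin\Omega\cup\Sigma$ one has $\|(H-z)^{-1}\|=1/\operatorname{dist}(z,\Sigma)$.*

This determines every pseudospectrum of $H$. The spectrum was found in [HK]. The last equality was known for $|\delta|\ge1$, and for $\tau<0$ with $|\delta|\ge\tau^{-2}$ [N, §2.2].

*Proof.* Section 2 used $\tau\ge0$ only to ensure that $d>0$ on both half-lines, that is, $c^4>|\delta|$. The right side of (3) increases with $c$. So this condition means that $\delta=0$ or
$$
\tau>\tau_*:=-\frac{(1-|\delta|)^2}{2\sqrt{|\delta|}} .
$$
This proves invertibility and (2) on $\Omega$.

Next take $\chi\in C_c^\infty(0,\infty)$ with $\|\chi\|=1$, and $\xi\in\mathbb R$. The unit vectors $u_n=n^{-1/2}\chi(\pm x/n)e^{i\xi x}$ satisfy $\|(H-\xi^2\mp i)u_n\|\to0$. Hence $\Sigma\subset\sigma(H)$, and $\|(H-z)^{-1}\|\ge1/\operatorname{dist}(z,\Sigma)$ on the resolvent set. By the adjoint argument of Section 2, it remains to prove
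$$
\|(H-z)u\|\ge\operatorname{dist}(z,\Sigma)\qquad\text{for } z\notin\Omega,\ u\in\operatorname{Dom}H,\ \|u\|=1. \tag{6}
$$

If $|\delta|\ge1$, then (6) holds because $\langle Hu,u\rangle\in\overline{\mathcal S}$ and $\operatorname{dist}(z,\overline{\mathcal S})=\operatorname{dist}(z,\Sigma)$.

Otherwise $0<|\delta|<1$ and $\tau\le\tau_*<0$. At $\tau=\tau_*$ we have $d=0$ on the half-line where $\theta=\operatorname{sgn}\delta$, so (4) gives $s^2=\tau_*^2+(1-|\delta|)^2$. By (5), the quantity
$$
\|(H-z)u\|^2-\tau^2=\|(H-i\delta)u\|^2-2\tau\|u'\|^2
$$
is therefore at least $(1-|\delta|)^2$ at $\tau=\tau_*$. It is a decreasing function of $\tau$, so the same bound holds for all $\tau\le\tau_*$. This is (6). $\blacksquare$

## 4. Complement: weak coupling

For complex $V\in L^1(\mathbb R)$, let $H_V$ be the form sum of $H$ and $V$. Its eigenfunctions are the nonzero $\psi\in W^{1,2}(\mathbb R)$ that satisfy $\psi''=(i\theta+V-z)\psi$ in distributions. Such a $\psi$ is bounded, and $\psi'$ is locally absolutely continuous.

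Theorems 2.3 and 2.4 of [HK] are proved there by the Birman–Schwinger principle. With positive constants left implicit, they say the following.

- If $\varepsilon\|(1+x^2)V\|_1$ is below an absolute constant, the eigenvalues of $H_{\varepsilon V}$ lie in $\overline{\mathcal S}$ and satisfy $\tau\gtrsim(\varepsilon\|V\|_1)^{-2}$.
- If also $V\in W^{1,1}$ and $x^{2n}V\in L^1$ with $n\ge2$, they satisfy $\tau\gtrsim_{V,n}\varepsilon^{-2n}$ for small $\varepsilon$.

**Theorem 3.** *Let $V\in L^1(\mathbb R)$ and $\mu:=\|xV\|_1<1$.*

*(a) If $\eta:=\|V\|_1/(1-\mu)\le1$, every eigenvalue $z$ of $H_V$ satisfies $|\delta|\le1$ and $\eta^2\tau\ge9/20$.*

*(b) If $V\in W^{1,1}(\mathbb R)$ and $\|V'\|_1<2(1-\mu)^2$, then $H_V$ has no eigenvalues.*

To recover the two statements above, apply this to $\varepsilon V$ with $\varepsilon\|(1+x^2)V\|_1\le\frac12$. Then $\mu\le\frac14$ and $\eta\le\frac43\varepsilon\|V\|_1<1$, so (a) gives $z\in\overline{\mathcal S}$ and $\tau\ge(2\varepsilon\|V\|_1)^{-2}$. Under the hypotheses of the second statement, (b) shows that for small $\varepsilon$ there are no eigenvalues at all.

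*Proof.* Let $\psi$ be an eigenfunction with $\|\psi\|_\infty=1$. Choose $k_\pm$ with $k_\pm^2=\pm i-z$ and $\operatorname{Re}k_\pm\ge0$, and put $p_\pm=k_\pm\psi\pm\psi'\in L^2$. We begin with the usual Volterra estimate. For $x\ge0$,
$$
(e^{-k_+x}p_+)'=e^{-k_+x}V\psi,\qquad (e^{k_+x}\psi)'=e^{k_+x}p_+ .
$$
On $(0,\infty)$ the function $e^{-k_+x}p_+$ is square integrable and has an integrable derivative, so it vanishes at $+\infty$. The first equation then gives $|p_+(x)|\le\int_x^\infty|V|$. The second gives
$$|\psi(x)|\le|\psi(0)|+\int_0^\infty|p_+|\le|\psi(0)|+\mu.$$
The same argument applies to $p_-$ on $x\le0$. Therefore
$$
|\psi(0)|\ge1-\mu,\qquad |(k_++k_-)\psi(0)|=|p_+(0)+p_-(0)|\le\|V\|_1. \tag{7}
$$

(a) Since $k_+^2-k_-^2=2i$, (7) lets us write $k_++k_-=re^{i\alpha}$ with $0<r\le\eta$. Put $t=r^2/2\le\frac12$. Then $k_\pm=r^{-1}(te^{i\alpha}\pm ie^{-i\alpha})$, so
$$
z=-\tfrac12(k_+^2+k_-^2)=r^{-2}\bigl((1-t^2)\cos2\alpha-i(1+t^2)\sin2\alpha\bigr).
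$$
The conditions $\operatorname{Re}k_\pm\ge0$ give $|\tan\alpha|\le t$. Hence $|\sin2\alpha|\le2t/(1+t^2)$ and $\cos2\alpha\ge\frac35$. It follows that $|\delta|\le2t/r^2=1$ and $r^2\tau\ge\frac34\cdot\frac35$.

(b) The function $G=(\psi')^2-(i\theta+V-z)\psi^2$ is integrable, and $G'=-V'\psi^2$ on each half-line. So $G$ vanishes at $\pm\infty$. Its jump at $0$ is $-2i\psi(0)^2$. Hence
$$2i\psi(0)^2=-\int_{\mathbb R} V'\psi^2.$$
By (7), this gives $2(1-\mu)^2\le\|V'\|_1$, contrary to the hypothesis. $\blacksquare$
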